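\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\mean}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

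\title[Optimal Inversion near the Critical Threshold]
{Optimal Inversion near the Critical Threshold in Fourier--Stieltjes
Algebras and for Schur Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A30; Secondary 43A10, 46J10, 47B49}
\keywords{Fourier--Stieltjes algebra, measure algebra, Schur multiplier,
norm-controlled inversion}

\begin{document}

\begin{abstract}
We determine Nikolski's inversion majorant near the critical threshold for
Fourier--Stieltjes algebras of locally compact groups, Abelian or not. There is
an absolute constant $\delta_0>1/2$ such that $\norm f_{B(G)}\le1$ and
$|f|\ge\delta$ imply $\norm{1/f}_{B(G)}\le1/(2\delta-1)$ whenever
$1/2<\delta\le\delta_0$. The same inequality holds for $\delta\ge1/\sqrt2$.
It cannot be improved on any group with an infinite Abelian subgroup, so for
these groups the majorant is $1/(2\delta-1)+O(1)$ on all of $(1/2,1]$. This
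sharpens and extends Ohrysko's non-effective bound for measure algebras. The
main step is the same optimal estimate for the entrywise reciprocal of a Schur
multiplier. Its proof combines a structure theorem for multipliers with a large
reciprocal with a comparison of tensor moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From measure algebras to Schur multipliers}

By Wiener's lemma, a non-vanishing function with an absolutely convergent
Fourier series has a reciprocal of the same kind. For Fourier--Stieltjes
transforms of measures the corresponding assertion is false, even for transforms
bounded away from zero \cite{WienerPitt}. Quantitative inversion asks how large
the lower bound must be, relative to the norm, to control the reciprocal, and
what the best control is. We study the second question in two settings, each of
which contains the Wiener algebra.

Let $G$ be a locally compact group. The Fourier--Stieltjes algebra $B(G)$
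consists of the coefficients $f(x)=\ip{\pi(x)v}{v'}$ of continuous unitary
representations of $G$. Multiplication is pointwise, and $\norm f_{B(G)}$ is the
minimum of $|v||v'|$ over all such descriptions of $f$ \cite{Eymard}. The
coefficients of the regular representation form the Fourier algebra $A(G)$,
which equals $B(G)$ when $G$ is compact. For Abelian $G$, the measure algebra
$M(G)$ is isometrically isomorphic to $B(\widehat G)$.

Let $X$ and $Y$ be sets. The Schur multiplier norm of
$\varphi:X\times Y\to\C$ is
\[
  \norm\varphi_S:=\sup\{\norm{\varphi\circ Z}:\norm Z\le1\},
\]
where $Z$ runs over finitely supported matrices, $\circ$ is the entrywise
product, and matrices carry the operator norm. By a theorem going back to
Grothendieck \cite[Theorem~5.1]{Pisier}, $\norm\varphi_S\le1$ if and only if
\begin{equation}\label{eq:factorization}
  \varphi(x,y)=\ip{a(x)}{b(y)}
\end{equation}
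for some maps $a,b$ into the unit ball of a Hilbert space. In particular, the
kernel $f(y^{-1}x)$ has Schur norm at most $\norm f_{B(G)}$. We write
$1/\varphi$ for the entrywise reciprocal.

\subsection{Nikolski's majorant and the known estimates}

In the notation of Nikolski \cite{Nikolski}, the quantity to be computed is
\[
  c_1(\delta;B(G))
  :=\sup\bigl\{\norm{1/f}_{B(G)}:\norm f_{B(G)}\le1,\ \inf_G|f|\ge\delta\bigr\},
\]
where a function outside $B(G)$ has infinite norm. For infinite Abelian groups
he proved
\begin{equation}\label{eq:nikolski}
  c_1(\delta;B(G))\ge\frac1{2\delta-1}\quad\Bigl(\delta>\frac12\Bigr),
  \qquad
  c_1(\delta;B(G))\le\frac1{2\delta^2-1}\quad\Bigl(\delta>\frac1{\sqrt2}\Bigr).
\end{equation}
He also showed that $1/(2\delta-1)$ is the exact majorant for the analytic
Wiener algebra and for unitized group algebras of nondiscrete Abelian groups. In
those two cases the constant term has modulus at least $\delta$, and the upper
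bound is a geometric series.

Ohrysko and Wasilewski \cite{OW} obtained explicit estimates for
$\delta>(\sqrt{33}-1)/8$ under an infinite-order hypothesis in the Abelian
case. For arbitrary $G$ they proved invertibility in $B(G)$ when $\delta>1/2$
and norm control when $\delta>1/\sqrt2$.

The closest predecessor of this work is Ohrysko's theorem
\cite[Theorem~B]{Ohrysko} that $c_1(\delta;B(G))$ is bounded, uniformly over
Abelian groups, for each $\delta>1/2$. His proof uses a profile decomposition
and gives no rate of growth as $\delta\downarrow1/2$. He asks for effective
bounds and for a non-Abelian version
\cite[Section~4, Problems~1 and~3]{Ohrysko}.

\subsection{Main results and organization}

We show that, close to the threshold, the lower bound in \eqref{eq:nikolski} is
the exact value. The upper estimate needs no group structure at all.

\begin{theoremA}
There are absolute constants $1/2<\delta_0<\delta_1<1$ with the following
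property. If $\varphi:X\times Y\to\C$ satisfies $\norm\varphi_S\le1$ and
$|\varphi|\ge\delta$, where $\delta\in(1/2,\delta_0]\cup[\delta_1,1]$, then
\[
  \norm{1/\varphi}_S\le\frac1{2\delta-1}.
\]
\end{theoremA}

Applied to kernels $f(y^{-1}x)$, this covers the Herz--Schur multipliers of
every group. For Fourier--Stieltjes algebras the upper interval can be made
explicit.

\begin{theoremB}
Let $G$ be a locally compact group, and let $f\in B(G)$ satisfy
$\norm f_{B(G)}\le1$ and $|f|\ge\delta$. If
$\delta\in(1/2,\delta_0]\cup[1/\sqrt2,1]$, then
\[
  \norm{1/f}_{B(G)}\le\frac1{2\delta-1}.
\]
If $\delta_0<\delta<1/\sqrt2$, then
$\norm{1/f}_{B(G)}\le\min\{(2\delta_0-1)^{-1},\,256^{1/(2\delta-1)}\}$.
\end{theoremB}

Nikolski's lower bound passes from a subgroup to the whole group, which gives
the matching statement.

\begin{theoremC}
If $G$ has an infinite Abelian subgroup, then
$c_1(\delta;B(G))\ge1/(2\delta-1)$ for $1/2<\delta\le1$. Consequently,
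\[
  c_1(\delta;B(G))=\frac1{2\delta-1}
  \qquad\text{for }\delta\in(1/2,\delta_0]\cup[1/\sqrt2,1],
\]
and the two sides differ by at most an absolute constant on all of $(1/2,1]$.
\end{theoremC}

The hypothesis holds for all infinite Abelian groups and, by Zelmanov's theorem
\cite{Zelmanov}, for all infinite compact groups. We have not determined the
exact value for $\delta_0<\delta<1/\sqrt2$. The constant $\delta_0$ is
effective, but the proof gives a value extremely close to $1/2$.

Subsection~\ref{subsec:large} treats $\delta\ge1/\sqrt2$ in $B(G)$.
Subsection~\ref{subsec:schur} proves Theorem~A and contains the main argument.
Subsection~\ref{subsec:transfer} completes the proof of Theorem~B, and
Section~\ref{sec:sharp} proves Theorem~C. Section~\ref{sec:open} lists what
remains open.

\section{Optimal inversion above the threshold}

Inner products are linear in the first variable, and $|v|$ is the norm of a
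Hilbert space vector.

\subsection{A large coefficient and root squaring}
\label{subsec:large}

Let $\mean$ be the invariant mean on the weakly almost periodic functions on
$G$; see \cite{Burckel}. If $f(x)=\ip{\pi(x)v}{v'}$, then
$\mean(f)=\ip{\Pi v}{v'}$, where $\Pi$ projects onto the invariant vectors.
Splitting an optimal pair $v,v'$ along $\Pi$ and using the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:split}
  \norm f_{B(G)}=|\mean(f)|+\norm{f-\mean(f)}_{B(G)}.
\end{equation}
We need the standard decomposition of $f$ into an almost periodic part and a
remainder; compare \cite[Section~3]{OW}.

\begin{lemma}\label{lem:ap}
Let $\norm f_{B(G)}\le1$ and $|f|\ge\delta>0$. There are a compact group $K$, a
continuous homomorphism $\theta:G\to K$ with dense range, and a decomposition
$f=h\circ\theta+f_0$ such that
\[
  \norm h_{A(K)}+\norm{f_0}_{B(G)}\le1,\qquad
  \mean(|f_0|^2)=0,\qquad |h|\ge\delta\ \text{ on }K.
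\]
\end{lemma}

\begin{proof}
Take an optimal description of $f$ and write $\pi=\pi_1\oplus\pi_0$, where
$\pi_1$ is a direct sum of finite-dimensional representations and $\pi_0$ has
no non-zero finite-dimensional subrepresentation. Let $K$ be the closure of
$\pi_1(G)$ in the corresponding product of unitary groups. This gives the
decomposition, and the norm estimate follows from the Cauchy--Schwarz
inequality.

An invariant vector of $\pi_0\otimes\overline{\pi_0}$ is a Hilbert--Schmidt
operator commuting with $\pi_0$, so it is zero. Hence $\mean(|f_0|^2)=0$. On
$C(K)\circ\theta$ the mean is the Haar integral, so
$\int_K(\delta-|h|)_+^2\le\mean(|f_0|^2)=0$. Since $h$ is continuous,
$|h|\ge\delta$.
\end{proof}

The next proof uses one step of Graeffe's root squaring in place of Nikolski's
passage to $|f|^2$.

\begin{proposition}\label{prop:large}
If $\norm f_{B(G)}\le1$ and $|f|\ge\delta\ge1/\sqrt2$, then
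$\norm{1/f}_{B(G)}\le1/(2\delta-1)$.
\end{proposition}

\begin{proof}
Expand the function $h$ of Lemma~\ref{lem:ap} as
$\sum_\pi\tr(H_\pi\pi(\cdot))$, over the irreducible representations of $K$,
and let $d_\pi=\dim\pi$. In terms of Schatten norms,
$\norm h_{A(K)}=\sum_\pi\norm{H_\pi}_1$ and
\[
  \frac12\le\int_K|h|^2=\sum_\pi\frac{\norm{H_\pi}_2^2}{d_\pi}
  \le\norm h_{A(K)}\max_\pi\frac{\norm{H_\pi}_\infty}{d_\pi}.
\]
If the maximum is at most $1/2$, equality holds throughout. Then $f_0=0$,
$|f|=\delta=1/\sqrt2$, and $1/f=2\overline f$ has norm at most
$2<1/(2\delta-1)$. Otherwise the maximum is attained at a one-dimensional
$\pi$. Multiplying $f$ by a character and a unimodular constant, we may assume
that $a:=\mean(f)>1/2$.

Put $w=f-a$ and $t=1-a$, so that $\norm w\le t$ by \eqref{eq:split}. If
$a\ge\delta$, the geometric series finishes the proof. Suppose that
$d:=\delta-a>0$. We claim that
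\begin{equation}\label{eq:pointwise}
  (1+d)\re w-\re(w^2)\ge d\qquad\text{on }G.
\end{equation}
At a point where $w=x+iy$, the difference of the two sides is
$(x-d)(1-x)+y^2$. This is non-negative if $x\ge d$. If $x<d$, use
$y^2\ge\delta^2-(a+x)^2=(d-x)(\delta+a+x)$ to bound the difference below by
$(d-x)(\delta-t+2x)$. Since $2ax\ge\delta^2-a^2-t^2$ and $\delta+t>1$,
\[
  a(\delta-t+2x)\ge\delta^2+a(\delta+t)-1>0.
\]
This proves \eqref{eq:pointwise}, and taking means gives
$\re\mean(w^2)\le-d$.

Let $g=f\cdot(a-w)=a^2-w^2$. Then $|\mean(g)|\ge a^2+d$, while
\eqref{eq:split} applied to $w^2$ gives $\norm{g-\mean(g)}\le t^2-d$. Therefore
\[
  \norm{1/f}\le\norm{a-w}\,\norm{1/g}\le\frac1{a^2-t^2+2d}=\frac1{2\delta-1}.
  \qedhere
\]
\end{proof}

\subsection{Schur multipliers}
\label{subsec:schur}

The Schur norm is a supremum over finite submatrices, so we may take $X$ and
$Y$ finite. Adding two orthogonal directions, we may assume that $a$ and $b$ in
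\eqref{eq:factorization} take values in the unit sphere of a finite-dimensional
complex Hilbert space $\HH$. Throughout this subsection,
\[
  |\varphi|\ge\delta>\tfrac12,\qquad \eps:=1/\norm{1/\varphi}_S.
\]
The inequality to be proved is $2\delta\le1+\eps$.

\begin{theorem}[Optimal bound for large reciprocals]\label{thm:main}
There is an absolute constant $\eps_0>0$ such that $\eps\le\eps_0$ implies
$2\delta\le1+\eps$.
\end{theorem}

\paragraph{Plan of the proof.}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item An extremal matrix gives probability measures on $X$ and $Y$ and a
functional $\kappa$ which is small on multiples of $\varphi$.
\item By maximizing high moments of $a$ and $b$, we show that for small $\eps$
both maps have about half of their energy in one common direction $e$, and very
little in any single direction orthogonal to $e$.
\item Dividing by the components along $e$, we write $\varphi=u(1-z)$ with
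$z=\ip AB$. If $2\delta>1+\eps$, then the tensor powers of $A$ and $B$ are
nearly matched by $\kappa$. The defect at level $k$ is linear in $k$.
\item A moment of order $j\ge2$ can be read from level $k$ in $\binom kj$ nearly
orthogonal ways. This outweighs the linear loss and shows that the moments of
$z$ have almost non-negative real parts.
\item We approximate $1/(1-z)$ by a polynomial with non-negative coefficients
and contradict the lower bound on $|\varphi|$.
\end{enumerate}
The errors in steps (3)--(5) are all proportional to one quantity $\Delta$,
which is absorbed at the end. This is why the resulting constant is exact.

\subsubsection{The extremal functional}

The inverse of the map $Z\mapsto\varphi\circ Z$ has norm $1/\eps$. Hence there
is a matrix $Z$ with $\norm Z=1$ and $\norm{\varphi\circ Z}=\eps$. After
multiplying $Z$ on both sides by diagonal unitary matrices, we have
$Z\sqrt q=\sqrt p$ and $Z^*\sqrt p=\sqrt q$ for probability vectors $p$ on $X$
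and $q$ on $Y$. We discard the points of zero mass and keep the number $\eps$.
These identities are preserved, and neither operator norm increases.

Write $\E$ for expectation with respect to $p\otimes q$. For functions with
values in a Hilbert space, $(\cdot,\cdot)$ and $\norm\cdot_2$ refer to $L^2$,
and $\Var F=\norm{F-\E F}_2^2$. Define
\[
  \kappa(\psi):=\sum_{x,y}\sqrt{p_xq_y}\,Z_{xy}\psi(x,y),
  \qquad
  (QG)(x):=p_x^{-1/2}\sum_y\overline{Z_{xy}}\,q_y^{1/2}G(y).
\]
Then $Q:L^2(q)\to L^2(p)$ is a contraction with $Q1=1$ and $Q^*1=1$. In
particular, $\kappa=\E$ on functions of only one of the two variables. If $F$ on
$X$ and $G$ on $Y$ take values in the same Hilbert space, then
\begin{equation}\label{eq:kappa}
  \kappa(\ip FG)=(F,QG),
  \qquad
  \bigl|\kappa(\varphi\ip FG)\bigr|\le\eps\norm F_2\norm G_2.
\end{equation}
Subtracting means in the first identity gives
\begin{equation}\label{eq:cov}
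  \bigl|\kappa(\ip FG)-\ip{\E F}{\E G}\bigr|\le\sqrt{\Var F\,\Var G}.
\end{equation}
These properties are symmetric in $X$ and $Y$, up to complex conjugation. They
also survive multiplication of $a$ and $b$ by unimodular functions.

Thus, once a unit vector $e\in\HH$ has been chosen, we may and do assume that
\[
  a=a_0e+a',\qquad b=b_0e+b',\qquad a_0,b_0\ge0,\qquad a',b'\perp e.
\]
Wherever $a_0$ and $b_0$ are positive, put
\begin{equation}\label{eq:coordinates}
  u=a_0b_0,\qquad A=-\frac{a'}{a_0},\qquad B=\frac{b'}{b_0},\qquad z=\ip AB.
\end{equation}
Then $\varphi=u(1-z)$, and therefore
\begin{equation}\label{eq:telescope}
  1-z^j=\varphi\sum_{i=0}^{j-1}
  \Bigl\langle\frac{A^{\otimes i}}{a_0},\frac{B^{\otimes i}}{b_0}\Bigr\rangle
  \qquad(j\ge1).
\end{equation}

\subsubsection{High moments and the common direction}

The next lemma reweights $p$ by a power of a linear form, so that the second
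moment matrix becomes nearly of rank one. Reweightings of this kind were used
for a different purpose by Barak, Kothari and Steurer \cite{BKS}.

\begin{lemma}\label{lem:moment}
Let $n\ge4$ and $m=\max_{|v|=1}\E|\ip av|^{2n}$. There is
$\lambda\in[m^{1/n},1]$ such that
\begin{equation}\label{eq:moment}
  \lambda+\frac{\delta^2}\lambda-1\le\frac2n+2^n\sqrt n\,\eps.
\end{equation}
The same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
Let $e$ attain the maximum, and put $m'=\E a_0^{2n-2}$ and $\lambda=m/m'$.
Testing with $v=b(y)$ gives $m\ge4^{-n}$. Moreover, $m\le m'\le m^{1-1/n}$, so
$1/4\le m^{1/n}\le\lambda\le1$.

For a unit vector $v\perp e$, the function
$t\mapsto\E|\ip a{e+tv}|^{2n}-m(1+|t|^2)^n$ on $\C$ has a maximum at $0$. Its
gradient vanishes there and its Laplacian is non-positive. That is,
\[
  \E\,a_0^{2n-1}\ip av=0,
  \qquad
  \E\,a_0^{2n-2}|\ip av|^2\le\frac mn.
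\]
Consequently, for each fixed $y$,
\[
  \delta^2m'\le\E\,a_0^{2n-2}|\ip a{b(y)}|^2\le m\Bigl(b_0(y)^2+\frac1n\Bigr).
\]
Thus $b_0^2\ge\beta:=\delta^2/\lambda-1/n$ on $Y$. Put
$\alpha=\lambda-1/n\ge0$ and $X_0=\{a_0^2\ge\alpha\}$. Then
\[
  p(X_0)\ge\E\,a_0^{2n-2}(a_0^2-\alpha)=\frac{m'}n\ge\frac{4^{-n}}n.
\]

If $\alpha+\beta\le1$, then \eqref{eq:moment} holds. Otherwise
$\alpha,\beta\in(0,1]$, and
$|A||B|\le\sqrt{(1-\alpha)(1-\beta)/(\alpha\beta)}<1$ on $X_0\times Y$.
Multiply \eqref{eq:telescope} by $\one_{X_0}$, apply $\kappa$, and let
$j\to\infty$. By \eqref{eq:kappa},
\[
  p(X_0)\le\frac{\eps\sqrt{p(X_0)}}
  {\sqrt{\alpha\beta}-\sqrt{(1-\alpha)(1-\beta)}}
  \le\frac{\eps\sqrt{p(X_0)}}{\alpha+\beta-1}.
\]
The last step uses $\sqrt{\alpha\beta}+\sqrt{(1-\alpha)(1-\beta)}\le1$. Hence
$\alpha+\beta-1\le2^n\sqrt n\,\eps$, which is \eqref{eq:moment}.
\end{proof}

A crude bound on the whole range follows at once.

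\begin{corollary}\label{cor:crude}
For every $\delta>1/2$ one has $\norm{1/\varphi}_S\le256^{1/(2\delta-1)}$.
\end{corollary}

\begin{proof}
Take $n=\lceil4/(2\delta-1)\rceil$. The left side of \eqref{eq:moment} is at
least $2\delta-1\ge4/n$. Hence $1/\eps\le n^{3/2}2^{n-1}\le4^{n-1}$.
\end{proof}

Write $vv^*$ for the operator $\ip{\cdot}vv$, and put $\rho_a=\E\,aa^*$ and
$\rho_b=\E\,bb^*$. These are positive operators of trace one, and they do not
depend on the phases of $a$ and $b$.

\begin{proposition}[Common direction]\label{prop:structure}
For every $\eta>0$ there is $\eps(\eta)\in(0,\eta]$ with the following property.
If $\eps\le\eps(\eta)$, then $\rho_a+\rho_b$ has a unit eigenvector $e$ such
that, in operator norm,
\begin{equation}\label{eq:structure}
  \norm{\rho_a-\tfrac12ee^*}\le\eta,\qquad\norm{\rho_b-\tfrac12ee^*}\le\eta.
\end{equation}
\end{proposition}

\begin{proof}
Fix a large integer $r$, and let $\Pi$ be an orthogonal projection of rank $d$,
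where $1\le d\le r$. The average of $|\ip av|^{2n}$ over unit vectors $v$ in the
range of $\Pi$ is $|\Pi a|^{2n}/\binom{n+d-1}n$. Hence, in the notation of
Lemma~\ref{lem:moment},
\[
  \tr(\Pi\rho_a)\le\bigl(\E|\Pi a|^{2n}\bigr)^{1/n}\le(n+1)^{r/n}\lambda.
\]
By \eqref{eq:moment},
\[
  \Bigl(\lambda-\frac12\Bigr)^2\le\lambda+\frac1{4\lambda}-1
  \le\frac2n+2^n\sqrt n\,\eps.
\]
Choosing first $n$ large and then $\eps$ small, both in terms of $r$ only, we
obtain $\tr(\Pi\rho_a)\le1/2+1/r$. The same holds for $\rho_b$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\rho=(\rho_a+\rho_b)/2$,
padded with zeros. We have $\mu_1+\dots+\mu_r\le1/2+1/r$ and
$\mu_{r+1}\le1/r$. Since $\tr(\rho_a\rho_b)=\E|\varphi|^2\ge1/4$,
\[
  \frac14+\frac14\tr\bigl((\rho_a-\rho_b)^2\bigr)\le\tr(\rho^2)
  \le\mu_1\Bigl(\frac12+\frac1r\Bigr)+\frac1r.
\]
It follows that $\mu_1=1/2+O(1/r)$, $\mu_2=O(1/r)$, and
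$\norm{\rho_a-\rho_b}=O(r^{-1/2})$. Take for $e$ an eigenvector belonging to
$\mu_1$, with $r$ large in terms of $\eta$.
\end{proof}

\subsubsection{Choice of constants}

We first fix a polynomial, using Euler summation of the geometric series.

\begin{lemma}\label{lem:poly}
There is a polynomial $P$ with non-negative coefficients and $P(0)=0$ such that,
for $|1+z|\le9/5$ and $r=1/|1-z|$,
\[
  r^2\ge1+2\re P(z)+\tfrac12(r-1)^2.
\]
\end{lemma}

\begin{proof}
The polynomials $S_n(z)=\sum_{i=0}^n2^{-i-1}(1+z)^i$ have non-negative
coefficients. They converge to $1/(1-z)$ uniformly on the disc
$|1+z|\le9/5$, which has $0$ as an interior point. Put
\[
  P_n(z)=z+S_n(z)-S_n(0)-S_n'(0)z,\qquad w=\frac z{1-z}.
\]
Then $(w-P_n)/z^2$ is holomorphic on the disc, and it tends to zero uniformly by
the maximum principle. Choose $P=P_n$ with $|w-P|\le|z|^2/64\le|w|^2/4$. Then
\[
  r^2=|1+w|^2\ge1+2\re P(z)+\tfrac12|w|^2,
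\]
and $|w|\ge|r-1|$.
\end{proof}

Fix an integer
\begin{equation}\label{eq:k}
  k\ge\max\{34,\ \deg P+2,\ 720P(1)\}.
\end{equation}
The number $\eta\le1/600$ will be taken sufficiently small in terms of $k$, and
we set $\eps_0=\eps(\eta)$. Until the end of the proof of
Theorem~\ref{thm:main}, constants in $O(\cdot)$ depend only on $k$.

Assume $\eps\le\eps_0$, and use the coordinates \eqref{eq:coordinates} for the
vector $e$ of Proposition~\ref{prop:structure}. We have
$1/4\le\ip{\rho_ba}a\le a_0^2/2+\eta$, and similarly for $b$. Thus
\begin{equation}\label{eq:lower}
  a_0^2,\,b_0^2\ge\tfrac12-2\eta\quad\text{everywhere}.
\end{equation}
In particular, $|A|^2,|B|^2\le2$. By \eqref{eq:structure} and \eqref{eq:lower},
\begin{equation}\label{eq:diffuse}
  \E|\ip Av|^2\le3\eta|v|^2,\qquad\E|\ip Bv|^2\le3\eta|v|^2\qquad(v\in\HH).
\end{equation}
Put
\[
  s=\frac{1+\eps}2,\qquad\xi=\frac{a_0^2}s-1,\qquad\zeta=\frac{b_0^2}s-1,
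\]
and
\[
  \gamma=-\E\xi-\E\zeta,\qquad V=\E\xi^2+\E\zeta^2,\qquad\Delta=\gamma+V.
\]
By \eqref{eq:lower} and \eqref{eq:structure}, $-5\eta\le\xi\le1$ and
$\E\xi\le2\eta$. Hence $\E|\xi|\le12\eta$. The same bounds hold for $\zeta$, and
$|\gamma|\le10\eta$.

\subsubsection{The defect of tensor powers}

For $F$ and $G$ as in \eqref{eq:kappa}, let
\[
  D(F,G):=\norm F_2^2+\norm G_2^2-2\re(F,QG).
\]
Since $Q$ is a contraction, $D(F,G)$ dominates both $\norm{F-QG}_2^2$ and
$\norm{Q^*F-G}_2^2$. Define
\[
  F_j=\exp(2j\xi)A^{\otimes j},\qquad G_j=B^{\otimes j}.
\]
The exponential weight compensates for the variation of $|A|$.

\begin{lemma}\label{lem:defect}
If $\eta$ is small enough, then $\gamma\ge-V/100$ and
\[
  D(F_j,G_j)\le5k\Delta\qquad(1\le j\le k).
\]
In particular, $V\le2\Delta$ and $|\gamma|\le\Delta$.
\end{lemma}

\begin{proof}
Put
\[
  R(t)=\frac2{(1+\eps)(1+t)}-1,
  \qquad
  \Lambda(t)=R(t)^j+\eps\bigl(1+R(t)\bigr)\sum_{i=0}^{j-1}R(t)^i.
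\]
Then $|A|^2=R(\xi)$ and $a_0^{-2}=1+R(\xi)$, and likewise for $B$, $b_0$ and
$\zeta$. Let $c$ be a real function on $X$. Multiply \eqref{eq:telescope} by $c$
and apply $\kappa$. By \eqref{eq:kappa} and the arithmetic--geometric mean
inequality,
\[
  2\re\kappa(cz^j)\ge2\E c-\eps\sum_{i=0}^{j-1}
  \E\Bigl(\frac{c^2|A|^{2i}}{a_0^2}+\frac{|B|^{2i}}{b_0^2}\Bigr).
\]
Equivalently,
\[
  D(cA^{\otimes j},B^{\otimes j})
  \le\E\bigl(c^2\Lambda(\xi)-2c\bigr)+\E\Lambda(\zeta).
\]
Take $c=\exp(2j\xi)$, and add the symmetric estimate for the non-negative
quantity $D(A^{\otimes j},\exp(2j\zeta)B^{\otimes j})$. This gives
\begin{equation}\label{eq:defect}
  D(F_j,G_j)\le\E h_\eps(\xi)+\E h_\eps(\zeta),
\end{equation}
where
\[
  h_\eps(t):=\bigl(\exp(4jt)+1\bigr)\Lambda(t)-2\exp(2jt).
\]

The function $h_\eps(t)$ is smooth in $(\eps,t)\in[0,1]\times[-1/2,1]$. Since
$\eps(1+R(0))=1-R(0)$, we have $\Lambda(0)=1$, and so $h_\eps(0)=0$ for every
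$\eps$. For $\eps=0$ we have $\Lambda(t)=((1-t)/(1+t))^j$. This is at most
$\exp(-2jt)$ on $[0,1]$, and it equals $\exp(-2jt)+O(|t|^3)$ near zero. Hence
\[
  h_0(t)\le-2\sinh(2jt)\le-4jt\qquad(0\le t\le1),
\]
and $h_0(t)=-4jt+O(\eta t^2)$ for $-5\eta\le t\le0$. By Taylor's formula,
$h_\eps(t)-h_0(t)=\tau t+O(\eps t^2)$, where $\tau=O(\eps)$ does not depend on
$t$. Recall that $\eps\le\eta$. For small $\eta$ we conclude that
\[
  h_\eps(t)\le-\ell_jt+t^2\quad(-5\eta\le t\le1),
  \qquad\text{where }\ell_j:=4j-\tau\in[3j,5j].
\]
Now \eqref{eq:defect} gives $0\le D(F_j,G_j)\le\ell_j\gamma+V$. Taking $j=k$
yields $\gamma\ge-V/100$, and hence $V\le2\Delta$ and $|\gamma|\le\Delta$.
Finally, $\ell_j\gamma+V\le\ell_j\Delta\le5k\Delta$.
\end{proof}

\subsubsection{Comparison of moments}

\begin{lemma}\label{lem:positive}
If $\eta$ is small enough, then $\re\E z^j\ge-3\Delta/k$ for $1\le j\le k-2$.
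\end{lemma}

\begin{proof}
Let $M_j=\E A^{\otimes j}$ and $M_j'=\E B^{\otimes j}$. By independence,
\[
  \re\E z^j=\re\ip{M_j}{M_j'}\ge-\tfrac14|M_j-M_j'|^2.
\]
It therefore suffices to prove $|M_j-M_j'|^2\le12\Delta/k$.

Consider first $j=1$. Since $e$ is an eigenvector of $\rho_a+\rho_b$, we have
$\E a_0a'+\E b_0b'=0$. This says that $\E(1+\xi)A=\E(1+\zeta)B$. By
\eqref{eq:diffuse},
\[
  |M_1-M_1'|^2=|\E\zeta B-\E\xi A|^2\le6\eta V\le12\eta\Delta,
\]
which suffices when $\eta\le1/k$.

Now let $2\le j\le k-2$, and fix a unit tensor $T\in\HH^{\otimes j}$. For a
subset $S\subset\{1,\dots,k\}$ with $j$ elements, let
$L_S:\HH^{\otimes(k-j)}\to\HH^{\otimes k}$ be the isometry which places $T$ in
the positions of $S$ and its argument in the remaining positions. Let $L$ be the
average of the $\binom kj$ maps $L_S$. The operator $Q$ commutes with linear
maps acting on the values of functions, so
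\begin{equation}\label{eq:gram}
\begin{split}
  &(F_k,LF_{k-j})-(G_k,LG_{k-j})\\
  &\qquad=(F_k-QG_k,\,LF_{k-j})+(L^*G_k,\,Q^*F_{k-j}-G_{k-j}).
\end{split}
\end{equation}

We estimate the right side first. Let $T_A$ be the contraction of $T$ with $A$
in any one specified position. Expanding $T$ in an orthonormal basis of the
other positions and using \eqref{eq:diffuse} gives $\E|T_A|^2\le3\eta$. The same
holds for $B$. Since $A$ and $B$ are bounded,
\begin{equation}\label{eq:small}
  \E|\ip{A^{\otimes j}}T|^2=O(\eta),\qquad\E|\ip{B^{\otimes j}}T|^2=O(\eta).
\end{equation}
As $L^*G_k=\ip{B^{\otimes j}}TB^{\otimes(k-j)}$, we get
$\norm{L^*G_k}_2=O(\eta^{1/2})$. If $S\ne S'$, contracting in a position from
$S\setminus S'$ shows that
\[
  \E\bigl|\ip{L_SF_{k-j}}{L_{S'}F_{k-j}}\bigr|=O(\E|T_A|)=O(\eta^{1/2}).
\]
Also $\norm{F_{k-j}}_2^2=1+O(\eps+\E|\xi|)=1+O(\eta)$. Hence
\[
  \norm{LF_{k-j}}_2^2\le\binom kj^{-1}+O(\eta^{1/2})
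  \le\frac2{k(k-1)}+O(\eta^{1/2}).
\]
By Lemma~\ref{lem:defect}, the right side of \eqref{eq:gram} has modulus at most
\begin{equation}\label{eq:gain}
  \Bigl(\sqrt{10/(k-1)}+O(\eta^{1/4})\Bigr)\sqrt\Delta.
\end{equation}

The left side of \eqref{eq:gram} equals
\[
  \E\Bigl[\exp\bigl(2(2k-j)\xi\bigr)R(\xi)^{k-j}\ip{A^{\otimes j}}T\Bigr]
  -\E\Bigl[R(\zeta)^{k-j}\ip{B^{\otimes j}}T\Bigr].
\]
The two scalar weights differ from $R(0)^{k-j}$ by $O(|\xi|)$ and $O(|\zeta|)$,
respectively. By \eqref{eq:small}, the left side is therefore
\[
  R(0)^{k-j}\ip{M_j-M_j'}T+O\bigl(\sqrt{\eta V}\bigr).
\]
Here $R(0)=1+O(\eta)$ and $V\le2\Delta$. Since $T$ was arbitrary,
$|M_j-M_j'|$ also satisfies a bound of the form \eqref{eq:gain}. Finally,
$10/(k-1)<12/k$, so the required estimate holds for small $\eta$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
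Suppose that $\delta>s$. By \eqref{eq:lower}, $0.49\le u\le1$. We have
$|z|\le(1-u)/u$, because $a_0b_0+|a'||b'|\le1$, and
$|1-z|=|\varphi|/u\ge1/(2u)$. The parallelogram identity gives
\[
  |1+z|^2\le2+\frac{2(1-u)^2-1/4}{u^2}
  \le2+\frac{2(0.51)^2-1/4}{(0.49)^2}<\Bigl(\frac95\Bigr)^2.
\]
Thus Lemma~\ref{lem:poly} applies at every point of $X\times Y$.

Put $U=u/s\le2$ and $r=1/|1-z|=u/|\varphi|$. Our assumption gives $U>r>0$, so
\begin{align*}
  U^2>r^2+(U-r)^2
  &\ge1+2\re P(z)+\tfrac12(r-1)^2+(U-r)^2\\
  &\ge1+2\re P(z)+\tfrac13(U-1)^2\\
  &\ge1+2\re P(z)+\tfrac1{27}(U^2-1)^2.
\end{align*}
We take expectations. Since $U^2=(1+\xi)(1+\zeta)$ and the two factors are
independent,
\[
  \E U^2=1-\gamma+\tfrac12\gamma^2-\tfrac12\bigl((\E\xi)^2+(\E\zeta)^2\bigr)
\]
and
\[
  \E(U^2-1)^2\ge(1+\E\zeta)^2\Var\xi+(1+\E\xi)^2\Var\zeta
  \ge\tfrac9{10}(\Var\xi+\Var\zeta).
\]
By Lemma~\ref{lem:positive} and \eqref{eq:k},
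$2\re\E P(z)\ge-6P(1)\Delta/k\ge-\Delta/120$. Combining these estimates, we
obtain
\[
  \gamma+\frac V{30}<\frac{\gamma^2}2+\frac\Delta{120}
  \le\Bigl(5\eta+\frac1{120}\Bigr)\Delta\le\frac{\gamma+V}{60}.
\]
Hence $59\gamma+V<0$. This contradicts $\gamma\ge-V/100$.
\end{proof}

\subsubsection{The range near $\delta=1$}

Here we adapt the root-squaring argument of Proposition~\ref{prop:large}.

\begin{proposition}\label{prop:nearone}
If $t=1-\delta$ is below a sufficiently small absolute constant, then
$2\delta\le1+\eps$.
\end{proposition}

\begin{proof}
Implied constants in this proof are absolute. Suppose that $\eps<2\delta-1$.
Choose a unit vector $e$ maximizing $\E|\ip ae|+\E|\ip be|$. The lines spanned
by the values of $a$ and $b$ make angles $O(\sqrt t)$ with one another. The
maximum is therefore $2-O(t)$, and $|a'|^2,|b'|^2=O(t)$ everywhere. With the
phases adjusted to $e$, maximality forces $\E a+\E b$ to be parallel to $e$.
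Thus $v:=\E a'=-\E b'$.

Put $w=\ip{a'}{b'}$, so that $\varphi=u+w$ and $\E\varphi=\E u-|v|^2$. Let
$\sigma^2=\E(\im w)^2$ and $W=\re\varphi-\delta$. Since $|\varphi|\ge\delta$ and
$\varphi=1+O(t)$,
\begin{equation}\label{eq:W}
  W=O(t),\qquad W\ge-\bigl(\tfrac12+O(t)\bigr)(\im w)^2.
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:cov},
$\eps\ge\E\varphi-\sqrt{\Var a\,\Var b}$. As $\Var a=1-|\E a|^2$ and
$\Var b=1-|\E b|^2$, this gives
\[
  0>2\E W+\tfrac12|\E a-\E b|^2
  +\tfrac12\bigl(\sqrt{\Var a}-\sqrt{\Var b}\bigr)^2.
\]
Combine this with \eqref{eq:W}. Since $\Var a$ and $\Var b$ are $O(t)$ and
differ by $(\E b_0)^2-(\E a_0)^2$, we obtain
\[
  \E|W|+|v|^2=O(\sigma^2),
  \qquad
  \E W^2+(\E a_0-\E b_0)^2=O(t\sigma^2).
\]
The average of $W$ over $y$ is $a_0\E b_0-\delta-\re\ip{a'}v$. Hence
$\norm{a_0\E b_0-\delta}_2^2=O(t\sigma^2)$, and the symmetric estimate also
holds. It follows that $\Var a_0$, $\Var b_0$, $\E(a_0-b_0)^2$ and
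$\E(u-\delta)^2$ are all $O(t\sigma^2)$. Since $\re w=W-(u-\delta)$,
\[
  \re\E w^2=-\sigma^2+O(t\sigma^2).
\]

Now $u-w=\ip{a_0e-a'}b$, so \eqref{eq:kappa} gives
$\eps\ge\re\kappa(u^2-w^2)$. Applying \eqref{eq:cov} to the pairs
$a_0^2,b_0^2$ and $a'\otimes a',b'\otimes b'$ yields
\[
  \re\kappa(u^2)\ge\E u^2-O(t\sigma^2),
  \qquad
  \re\kappa(w^2)\le2\re\E w^2+\tfrac12\E\bigl(|a'|^4+|b'|^4\bigr).
\]
Pointwise,
\[
  u^2-\tfrac12\bigl(|a'|^4+|b'|^4\bigr)
  =a_0^2+b_0^2-1-\tfrac12(a_0^2-b_0^2)^2\ge2u-1-2(a_0-b_0)^2.
\]
Using $\E u\ge\delta+\E W$ and \eqref{eq:W}, we conclude that
\[
  \eps\ge2\E u-1+2\sigma^2-O(t\sigma^2)
  \ge2\delta-1+\bigl(1-O(t)\bigr)\sigma^2.
\]
For small $t$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Put $\delta_0=(1+\eps_0)/2$. If $\delta\le\delta_0$ and $\eps<2\delta-1$, then
$\eps\le\eps_0$, contrary to Theorem~\ref{thm:main}.
Proposition~\ref{prop:nearone} supplies $\delta_1$.
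\end{proof}

\subsection{Fourier--Stieltjes algebras}
\label{subsec:transfer}

On a non-amenable group the Schur norm of $f(y^{-1}x)$ need not control
$\norm f_{B(G)}$. We therefore pass through a compact group, where the two norms
are known to agree; compare \cite{BF}.

\begin{lemma}\label{lem:compact}
If $K$ is compact and $h\in C(K)$, then $\norm h_{A(K)}$ equals the Schur norm
of the kernel $h(y^{-1}x)$.
\end{lemma}

\begin{proof}
Let $N$ be the Schur norm. We already know that $N\le\norm h_{A(K)}$. By the
Peter--Weyl theorem, $\norm h_{A(K)}$ is the trace norm of the integral operator
on $L^2(K)$ with this kernel. Sampling on finite Borel partitions approximates
the kernel uniformly by step kernels. Each of them has trace norm at most $N$,
by \eqref{eq:factorization}. The trace norm is lower semicontinuous under
convergence in operator norm, so $\norm h_{A(K)}\le N$.
\end{proof}

Following \cite[Subsection~2.3]{Ohrysko}, we absorb the remainder $f_0$ by
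controlling a weighted sum of all inverse powers of $h$. An auxiliary finite
group lets us do this without changing the constant.

\begin{proposition}[Transfer without loss]\label{prop:transfer}
Let $\Gamma$ be a continuous function on $(1/2,1]$ such that
$\norm{1/\varphi}_S\le\Gamma(\delta)$ whenever $\norm\varphi_S\le1$ and
$|\varphi|\ge\delta>1/2$. Then $c_1(\delta;B(G))\le\Gamma(\delta)$ for every
locally compact group $G$ and every $\delta\in(1/2,1]$.
\end{proposition}

\begin{proof}
For compact groups this follows from Lemma~\ref{lem:compact}. In general, write
$f=h\circ\theta+f_0$ as in Lemma~\ref{lem:ap}, and put $t=\norm{f_0}_{B(G)}$.

Fix $N\ge2$, let $\chi(l)=\exp(2\pi il/N)$ on $\Z_N$, and put
$v=(1+\exp(\pi i/N)\chi)/2$. Then $\norm v_\infty<1$, while
$\norm{v^n}_{A(\Z_N)}=1$ for $0\le n<N$ by the binomial formula. On the compact
group $K\times\T\times\Z_N^m$ consider
\[
  F(x,\omega,l)=h(x)-t\,\omega\,v(l_1)\cdots v(l_m).
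\]
It has norm at most one, and $|F|\ge\delta-\norm v_\infty^m>1/2$ for large $m$.
Expand $1/F$ in powers of $\omega$. The Fourier algebra norm is additive over
these powers and multiplicative on tensor products, so
\[
  \sum_{n<N}t^n\norm{h^{-n-1}}_{A(K)}\le\norm{1/F}
  \le\Gamma\bigl(\delta-\norm v_\infty^m\bigr).
\]
Let $m\to\infty$ and then $N\to\infty$. It follows that
$\sum_{n\ge0}(-f_0)^n(h\circ\theta)^{-n-1}$ converges absolutely in $B(G)$, with
norm at most $\Gamma(\delta)$. Since $|f_0|\le t\le1-\delta<\delta$, its
pointwise sum is $1/f$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Theorem~A and Corollary~\ref{cor:crude}, Proposition~\ref{prop:transfer}
applies both to $\Gamma(\delta)=(2\min\{\delta,\delta_0\}-1)^{-1}$ and to
$\Gamma(\delta)=256^{1/(2\delta-1)}$. The range $\delta\ge1/\sqrt2$ is
Proposition~\ref{prop:large}.
\end{proof}

\section{Sharpness of the majorant}
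\label{sec:sharp}

We use Nikolski's example \cite[Subsections~3.1--3.2]{Nikolski}, together with
two classical facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every infinite compact Abelian group carries a symmetric probability
measure $\nu$ whose convolution powers $\nu^{*n}$, $n\ge0$, are mutually
singular \cite[Sections~5.2--5.3]{Rudin}.
\item If $H$ is a closed subgroup of $G$, then restriction maps the open unit
ball of $A(G)$ onto that of $A(H)$ \cite{Herz}.
\end{enumerate}

\begin{proof}[Proof of Theorem~C]
Let $H$ be an infinite closed Abelian subgroup of $G$, and let $H_d$ be $H$ with
the discrete topology. The dual $K$ of $H_d$ is an infinite compact group
containing $\widehat H$ as a dense subgroup. Choose $\nu$ on $K$ as in (i). It is
a weak-star limit of finitely supported symmetric probability measures on
$\widehat H$. Their transforms are real functions in the unit ball of $B(H)$.
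Multiply them by real functions from the open unit ball of $A(H)$ tending
pointwise to $1$. We obtain a net of real functions $v_i$ in that open ball with
$v_i\to\widehat\nu$ pointwise on $H$.

By (ii), $v_i$ has an extension $V_i$ in the unit ball of $A(G)$. Replacing
$V_i$ by its real part, we may take it real. Then
\[
  f_i=\delta+(1-\delta)V_i^2
\]
has norm at most one and satisfies $f_i\ge\delta$. Restriction from $B(G)$ to
$B(H_d)=M(K)$ is contractive, and closed balls of $B(H_d)$ are closed under
pointwise limits. Therefore
\[
  c_1(\delta;B(G))
  \ge\Bigl\lVert\frac1{\delta+(1-\delta)\widehat\nu^{\,2}}\Bigr\rVert_{B(H_d)}
  =\sum_{n\ge0}\frac{(1-\delta)^n}{\delta^{n+1}}=\frac1{2\delta-1},
\]
where the first equality uses mutual singularity. The remaining assertions
follow from Theorem~B.
\end{proof}

By monotonicity, $c_1(\delta;B(G))=\infty$ for these groups when $\delta\le1/2$.
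Taking $G=\T$ and using Lemma~\ref{lem:compact} shows that the constant in
Theorem~A is also optimal.

\section{Further remarks and open problems}
\label{sec:open}

\begin{enumerate}
\item \textbf{The intermediate range.}
We expect $\norm{1/\varphi}_S\le1/(2\delta-1)$ to hold for every $\delta>1/2$,
but we have not proved it. By Proposition~\ref{prop:transfer}, it would give the
same bound for every $B(G)$. Theorem~\ref{thm:main} shows that any
counterexample must satisfy $\norm{1/\varphi}_S<1/\eps_0$.

\item \textbf{Averaged lower bounds.}
Dobrowolski \cite{Dobrowolski} proved that a polynomial with a zero on the unit
circle has Mahler measure at most half of its Wiener norm. This has no direct
non-Abelian analogue. On $SU(2)$, the function $f(x)=x_{11}$ has norm one and
has zeros. However, $|f|^2$ is uniformly distributed on $[0,1]$, so the
geometric mean of $|f|$ is $\exp(-1/2)>1/2$. Which means of $|f|$ can replace the
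infimum in Theorem~B for compact groups?
\end{enumerate}

\end{document}
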